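\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lip}{\mathcal{L}ip}
\newcommand{\conc}{d_{\mathrm{conc}}}
\newcommand{\sk}{\boldsymbol{s}_\kappa}
\newcommand{\ck}{\boldsymbol{c}_\kappa}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Convergence of cones and warped products]{Convergence of cones of metric measure spaces: \\ the converse and the extension \\ to warped products}
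\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esaki, Kazukawa, and Mitsuishi showed that weak convergence of pyramids implies weak convergence of their $\kappa$-cones.
We prove the converse, up to the unavoidable truncation of distances at $\pi$, for every $\kappa$ and every limit radial measure that is not supported at the vertices.
We also extend their theorem to warped products with several fibers, including products and joins, provided that at most one limit fiber is not concentrated.
The number one is optimal: the product of pyramids is not even separately continuous.
\end{abstract}

\maketitle

\section{Introduction}

On a high-dimensional unit sphere, each $1$-Lipschitz function is close to a constant outside a set of small measure.
Gromov \cite{Grmv} turned this phenomenon, due to L\'evy and Milman, into a convergence theory.
He equipped the set $\X$ of metric measure spaces (mm-spaces) with the \emph{concentration topology} and compactified it by the space $\Pi$ of \emph{pyramids} with the \emph{weak topology}; see \cite{MMG}.
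Limits in these topologies are hard to compute directly, so it is useful to know which geometric constructions preserve convergence and which of them detect it.
We begin with cones.

\begin{dfn}[$\kappa$-Cone]
Let $I_\kappa:=[0,\pi/\sqrt\kappa]$ for $\kappa>0$ and $I_\kappa:=[0,\infty)$ for $\kappa\le0$, and let $\partial I_\kappa$ be the set of its end points.
Let $\sk$ solve $s''+\kappa s=0$, $s(0)=0$, $s'(0)=1$, and put $\ck:=\sk'$ and $q(r):=\int_0^r\sk(t)\,dt$.
For an mm-space $X$, the distance $d$ between $(r,x),(r_1,x_1)\in I_\kappa\times X$ is defined by the law of cosines
\begin{equation}\label{eq:cone}
q(d)=[r,r_1]-\sk(r)\sk(r_1)\cos(d_X(x,x_1)\wedge\pi),
\end{equation}
where $[r,r_1]:=q(r)+q(r_1)-\kappa q(r)q(r_1)$ and $\wedge$ is the minimum.
For a Borel probability measure $\mu$ on $I_\kappa$, the \emph{$\kappa$-cone} $K_{\kappa,\mu}(X)$ is the resulting quotient metric space with the image of $\mu\otimes m_X$.
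For a pyramid $\cP$, we let $K_{\kappa,\mu}(\cP)$ be the smallest pyramid containing $K_{\kappa,\mu}(X)$ for all $X\in\cP$.
\end{dfn}

The main theorem of Esaki, Kazukawa, and Mitsuishi \cite[Theorem 1.2]{EKM} says that $K_{\kappa,\mu_n}(\cP_n)\to K_{\kappa,\mu}(\cP)$ weakly whenever $\cP_n\to\cP$ and $\mu_n\to\mu$ weakly.
Our first result turns this into an equivalence.
We write $X\wedge\pi:=(X,d_X\wedge\pi,m_X)$, and we denote by $\cP\wedge\pi$ the pyramid of all members of $\cP$ with diameter at most $\pi$.

\begin{thm}\label{thm:main}
Let $\kappa\in\R$, and let Borel probability measures $\mu_n$ on $I_\kappa$ converge weakly to $\mu$, where $\mu(\partial I_\kappa)<1$.
For pyramids $\cP_n$ and $\cP$, the following are equivalent.
\begin{enumerate}
\item $\cP_n\wedge\pi$ converges weakly to $\cP\wedge\pi$.
\item $K_{\kappa,\mu_n}(\cP_n)$ converges weakly to $K_{\kappa,\mu}(\cP)$.
\end{enumerate}
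Moreover, if $K_{\kappa,\mu_n}(\cP_n)$ converges weakly to any pyramid, then $\cP_n\wedge\pi$ converges weakly.
\end{thm}

Neither the truncation nor the condition on $\mu$ can be removed: the cone depends only on $\cP\wedge\pi$, and it does not depend on $\cP$ at all if $\mu(\partial I_\kappa)=1$.
No moment condition is imposed on $\mu$.
The difficulty is that a pyramid does not remember the vertex of a cone, and one space can be a cone in many ways, as the round sphere is.

\begin{cor}\label{cor:main}
Let $\mu_n$ and $\mu$ be as in Theorem \ref{thm:main}, and let $X_n$ and $X$ be mm-spaces.
Then $K_{\kappa,\mu_n}(X_n)$ concentrates to $K_{\kappa,\mu}(X)$ if and only if $X_n\wedge\pi$ concentrates to $X\wedge\pi$.
In particular, it concentrates to $(I_\kappa,|\cdot|,\mu)$ if and only if $\{X_n\}$ is a L\'evy family.
\end{cor}

For instance, the $n$-dimensional Cauchy distribution scaled by $1/\sqrt n$ concentrates to a weighted half line \cite[Theorem 1.4]{EKM}.
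If its angular part is replaced by an arbitrary probability measure $\sigma_n$ on $S^{n-1}$, then this limit persists exactly when $\{(S^{n-1},\sigma_n)\}$ is a L\'evy family.

We next ask how far the direct implication extends beyond cones.

\begin{dfn}[Warped product]
Let $T$ be a complete separable metric space.
A \emph{warping kernel} is a continuous function $F\colon T\times T\times[0,\infty)^k\to[0,\infty)$ that is symmetric in the first two variables, is nondecreasing in the last $k$ variables, and satisfies
\[
F(t,t,0)=0,\qquad F(t,t'',a+b)\le F(t,t',a)+F(t',t'',b).
\]
For mm-spaces $X^1,\dots,X^k$, we equip $T\times\prod_iX^i$ with the pseudo-metric
\[
F\bigl(t,t',d_{X^1}(x_1,x_1'),\dots,d_{X^k}(x_k,x_k')\bigr).
\]
For a Borel probability measure $\mu$ on $T$, the \emph{warped product} $W_{\mu}(X^1,\dots,X^k)$ is the completed quotient metric space with the image of $\mu\otimes\bigotimes_im_{X^i}$.
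For pyramids, $W_\mu(\cP^1,\dots,\cP^k)$ is the smallest pyramid containing all these spaces with $X^i\in\cP^i$.
\end{dfn}

The $\kappa$-cones are examples with $k=1$.
So is the usual warped product over a length space $T$ with a continuous warping function $w>0$, for which $F(t,t',a)$ is the distance from $(t,0)$ to $(t',a)$ in $T\times_w\R$.
The spherical join is an example with $k=2$ and $T=[0,\pi/2]$.
If $k=2$, $T$ is a point, and $F>0$ away from the origin, then we call $F$ a \emph{product kernel} and write $\times_F$ for the operation.
This includes the $l_p$-products for $1\le p\le\infty$.

A pyramid is \emph{concentrated} if it belongs to the completion of $\X$ for the observable distance.
This class contains all mm-spaces, and also infinite-dimensional objects such as $\prod_{n}S^n$.

\begin{thm}\label{thm:warp}
Let $F$ be a warping kernel.
Assume that $\mu_n\to\mu$ weakly on $T$ and that $\cP_n^i\to\cP^i$ weakly for $i=1,\dots,k$.
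If at most one of $\cP^1,\dots,\cP^k$ is not concentrated, then $W_{\mu_n}(\cP_n^1,\dots,\cP_n^k)$ converges weakly to $W_\mu(\cP^1,\dots,\cP^k)$.
\end{thm}

For $k=1$ the last hypothesis is empty.
For $k=2$ it cannot be dropped, whichever product is used.

\begin{thm}\label{thm:disc}
For every product kernel $F$, there exist pyramids $\cP_n$, $\cP$, and $\cQ$ such that $\cP_n$ converges weakly to $\cP$ but $\cP_n\times_F\cQ$ does not converge weakly to $\cP\times_F\cQ$.
\end{thm}

Let us compare these results with earlier work.
Kazukawa proved the convergence of products when all the limits are mm-spaces \cite{prod}, and he treated metric transformations of one pyramid, together with a converse, in \cite{comts}.
In both papers $T$ is a point, while $F$ is allowed to vary with $n$.
Yokota \cite{Funk} proved analogues of the theorem of \cite{EKM} for Funk horocones and marked products.
These are asymmetric constructions with one pyramid and one real parameter.
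He also studied $l_1$-products with a common factor in \cite[Section 6]{Screens}, where approximations on different slices are made compatible by a pooling operation.
Lemma \ref{lem:transfer} serves a similar purpose for arbitrary kernels.
The case $k=1$ of Theorem \ref{thm:warp} is proved by the method of \cite{comts,EKM}; the new point is to combine an arbitrary weakly convergent fiber with further fibers that need not box-converge.
The mechanism behind Theorem \ref{thm:disc} comes from Bernshteyn's proof that the multiplication of weak equivalence classes of group actions is discontinuous \cite{Bern}, and our contribution is to encode it in mm-spaces.
To our knowledge, Theorems \ref{thm:main} and \ref{thm:disc} have not appeared before.
We prove the converse only for cones, and not for general warping kernels.

Section \ref{sec:pre} collects the background and describes pyramids by finite families of separated sets.
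Theorem \ref{thm:warp} is proved in Section \ref{sec:warp} and Theorem \ref{thm:disc} in Section \ref{sec:disc}.
In Section \ref{sec:two} we determine how two cone structures on one pyramid are related, and in Section \ref{sec:main} we deduce Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Metric measure spaces}
An \emph{mm-space} is a complete separable metric space $(X,d_X)$ with a Borel probability measure $m_X$.
We identify it with the support of $m_X$, and $\X$ is the set of isomorphism classes.
We write $Y\prec X$ if some $1$-Lipschitz map $X\to Y$ pushes $m_X$ forward to $m_Y$.

We use the \emph{box distance} $\square$ of \cite[Chapter 4]{MMG}.
A sequence box-converges if and only if its terms and its limit embed isometrically into one complete separable metric space in which the measures converge weakly \cite{GPW,Lohr}.
The \emph{observable distance} $\conc(X,Y)$ is the infimum of the Hausdorff distance between $\varphi^*\Lip_1(X)$ and $\psi^*\Lip_1(Y)$ over all measure-preserving Borel maps $\varphi\colon[0,1]\to X$ and $\psi\colon[0,1]\to Y$.
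Here $\Lip_1$ is the set of $1$-Lipschitz functions, and functions on $[0,1]$ carry the Ky Fan metric $\inf\{\ep\mid \mathcal L^1(|f-g|>\ep)\le\ep\}$.
Convergence for $\conc$ is called \emph{concentration}, and a \emph{L\'evy family} is a sequence concentrating to a point.

\subsection{Pyramid}
A \emph{pyramid} is a nonempty box-closed subset of $\X$ that is downward closed and directed for $\prec$.
An example is $\cP X:=\{Y\mid Y\prec X\}$.
\emph{Weak convergence} of pyramids is Kuratowski convergence in $(\X,\square)$.

\begin{thm}[{\cite[Chapters 6 and 7]{MMG}}]\label{thm:facts}
The following hold.
\begin{enumerate}
\item The space $\Pi$ of pyramids is compact and metrizable.
\item The map $X\mapsto\cP X$ extends to a topological embedding of the $\conc$-completion of $\X$ into $\Pi$. Its image is the set of concentrated pyramids.
\item The box-closure of $\bigcup_{X\in\mathcal D}\cP X$ is a pyramid for each nonempty directed set $\mathcal D\subset\X$. Every pyramid $\cP$ arises in this way from a sequence $X_1\prec X_2\prec\cdots$, called an approximation of $\cP$, and then $\cP X_n\to\cP$.
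\end{enumerate}
\end{thm}

Warped products are monotone for $\prec$ in each fiber.
Hence $W_\mu(\cP^1,\dots,\cP^k)$ is the box-closure of the union of the pyramids $\cP W_\mu(X^1,\dots,X^k)$ with $X^i\in\cP^i$.
For cones this is the definition in \cite{EKM}.

\subsection{Patterns}
We use a version of the Lipschitz order with an additive error (cf.\ \cite{Nak}).
We write $Y\prec_\ep X$ if there are a coupling $\gamma$ of $m_X$ and $m_Y$ and a compact set $\Sigma\subset X\times Y$ with $\gamma(\Sigma)>1-\ep$ such that
\[
d_Y(y,y_1)\le d_X(x,x_1)+\ep\quad\text{for all }(x,y),(x_1,y_1)\in\Sigma.
\]
This holds if $Y\prec X$ or $\square(X,Y)<\ep$.
By the gluing of couplings, errors add up under composition.

\begin{dfn}[Pattern]
A \emph{pattern} $P$ is a finite family of nonnegative numbers $p_j$ and $D_{jl}=D_{lj}$, $j\ne l$.
An mm-space $X$ \emph{realizes} $P$ if it has Borel subsets $E_j$ with
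\[
m_X(E_j)>p_j,\qquad d_X(E_j,E_l)>D_{jl}\quad(j\ne l).
\]
A pyramid realizes $P$ if one of its members does.
We denote by $P+\ep$ the pattern obtained by adding $\ep$ to all the numbers.
\end{dfn}

The sets $E_j$ are disjoint and may be taken compact.
For a warped product, they may equivalently be taken to be compact or Borel subsets of $T\times\prod_iX^i$.

\begin{lem}\label{lem:pattern}
The following hold.
\begin{enumerate}
\item If $\cP_n\to\cP$ weakly and $\cP$ realizes $P$, then there is $\ep>0$ such that $\cP_n$ realizes $P+\ep$ for all large $n$.
\item If $\cP$ realizes every pattern realized by $\cQ$, then $\cQ\subset\cP$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Some $Y\in\cP$ realizes $P+2\ep$ by compact sets $E_j$, for some $\ep>0$.
For large $n$ we have $Y\prec_\ep X_n$ with $X_n\in\cP_n$.
The projections of $\Sigma\cap(X_n\times E_j)$ to $X_n$ realize $P+\ep$.

(2) Let $Y\in\cQ$ and $0<\ep<1/3$.
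Choose finitely many disjoint compact sets $E_j\subset Y$ of positive measure and diameter less than $\ep$, with total measure greater than $1-\ep$.
Some $X\in\cP$ has disjoint compact sets $E_j'$ with $m_X(E_j')>(1-\ep)m_Y(E_j)$ and $d_X(E_j',E_l')>d_Y(E_j,E_l)-\ep$.
There is a coupling that gives mass at least $(1-\ep)m_Y(E_j)$ to each $E_j'\times E_j$.
Thus $Y\prec_{3\ep}X$, with $\Sigma=\bigcup_jE_j'\times E_j$.

For a $1$-Lipschitz map $f\colon Y\to(\R^N,\|\cdot\|_\infty)$, put
\[
\tilde f_i(x):=\min_{(x_1,y_1)\in\Sigma}\bigl(f_i(y_1)+d_X(x,x_1)\bigr).
\]
Then $\tilde f$ is $1$-Lipschitz and $\|\tilde f(x)-f(y)\|_\infty\le3\ep$ on $\Sigma$.
Letting $\ep\to0$ gives $(\R^N,\|\cdot\|_\infty,f_\#m_Y)\in\cP$.
For $f=(d_Y(y_i,\cdot))_{i\le N}$ with $\{y_i\}$ dense in $Y$, these spaces box-converge to $Y$ as $N\to\infty$.
Hence $Y\in\cP$.
\end{proof}

\section{Convergence of warped products}\label{sec:warp}

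We fix a warping kernel $F$ and start with two elementary lemmas.

\begin{lem}\label{lem:box}
If $\mu_n\to\mu$ weakly and $X_n^i$ box-converges to $X^i$ for each $i$, then $W_{\mu_n}(X_n^1,\dots,X_n^k)$ box-converges to $W_\mu(X^1,\dots,X^k)$.
\end{lem}

\begin{proof}
Embed $X_n^i$ and $X^i$ into a space $Z^i$ in which the measures converge weakly.
The product measures converge weakly on $T\times\prod_iZ^i$, and the map from this space to its completed quotient for $F$ is continuous.
\end{proof}

\begin{lem}\label{lem:unif}
For every compact set $C\subset T$ and all $L,\ep>0$, there exist $R,\eta>0$ such that
\[
F(s,s',b)\ge (F(t,t',a)\wedge L)-\ep/2
\]
whenever $s,s',t,t'\in C$, $d_T(s,t)\le\eta$, $d_T(s',t')\le\eta$, and $b_i\ge (a_i\wedge R)-2\eta$ for all $i$.
\end{lem}

\begin{proof}
Otherwise, take counterexamples for $R=n$ and $\eta=1/n$.
Along a subsequence, $s_n,t_n\to t$, $s_n',t_n'\to t'$, and $a_n\to a\in[0,\infty]^k$.
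Put $\bar F:=\sup_RF(t,t',a\wedge R)\in[0,\infty]$.
Monotonicity and continuity give $\liminf_nF(s_n,s_n',b_n)\ge\bar F$.
On the other hand, $h_n:=(a_n-a)_+$ tends to $0$, and
\[
F(t_n,t_n',a_n)\le F(t_n,t,h_n)+\bar F+F(t',t_n',0).
\]
Hence $\bar F\le(\bar F\wedge L)-\ep/2$, which is absurd.
\end{proof}

The following lemma is the key to Theorem \ref{thm:warp}.
It moves all subsets of one space to a $\conc$-close space simultaneously.

\begin{lem}\label{lem:transfer}
Let $\conc(X,Y)<\delta$ and $R,\eta>0$.
To each nonempty compact set $A\subset X$ one can assign a closed set $A^*\subset Y$ so that the following hold.
\begin{enumerate}
\item $d_Y(A^*,B^*)\ge (d_X(A,B)\wedge R)-2\eta$.
\item $m_Y(A^*)\ge m_X(A)-(\delta^2+R^2\delta)/\eta^2$.
\item If $Z$ is a metric space and $E\subset Z\times X$ is compact with sections $E_z$, then $E^*:=\{(z,y)\mid E_z\neq\emptyset,\ y\in(E_z)^*\}$ is a Borel set.
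\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi,\psi$ witness $\conc(X,Y)<\delta$, and put $\cC:=\psi^*\Lip_1(Y)\cap L^2([0,1])$.
An $L^2$-convergent sequence in $\Lip_1(Y)$ converges pointwise, so $\cC$ is closed.
It is also convex, and it is stable under maxima, minima, and the maps $f\mapsto D-f$ for $D\in\R$.
Let $Q\colon L^2([0,1])\to\cC$ be the nearest point projection.
Then $Q(D-f)=D-Qf$.

We check the classical fact that such a projection preserves order.
Let $f\le g$ and $h:=(Qf-Qg)_+$.
Since $Qf-h$ and $Qg+h$ lie in $\cC$, we have $\langle f-Qf,-h\rangle\le0$ and $\langle g-Qg,h\rangle\le0$.
Their sum is $\langle g-f,h\rangle+\|h\|_2^2\le0$, whence $h=0$.

Put $f_A:=d_X(\cdot,A)\wedge R$.
Define $u_A\in\Lip_1(Y)$ by $u_A\circ\psi=Q(f_A\circ\varphi)$, and set $A^*:=\{u_A\le\eta\}$.
For $D:=d_X(A,B)\wedge R$ we have $f_A\ge D-f_B$, and hence $u_A\ge D-u_B$ on $Y$.
This gives (1).

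Some function in $\cC$ with values in $[0,R]$ is within Ky Fan distance $\delta$ of $f_A\circ\varphi$.
Therefore $\|f_A\circ\varphi-u_A\circ\psi\|_2^2\le\delta^2+R^2\delta$, and Chebyshev's inequality gives (2).

Finally, $(z,x)\mapsto f_{E_z}(x)$ is lower semicontinuous, so $z\mapsto f_{E_z}\circ\varphi\in L^2$ is Borel.
Since $Q$ is continuous, $u_{E_z}(y)$ is Borel in $z$.
It is continuous in $y$, and (3) follows.
\end{proof}

\begin{prop}\label{prop:replace}
Let $\{\mu_n\}$ be tight, let $P$ be a pattern, and let $\ep>0$.
There is $\delta>0$ with the following property for all $n$ and all mm-spaces $X^1,\dots,X^k,Y$.
If $W_{\mu_n}(X^1,\dots,X^k)$ realizes $P+\ep$ and $\conc(X^i,Y)<\delta$, then the warped product with $X^i$ replaced by $Y$ realizes $P$.
\end{prop}

\begin{proof}
Take a compact set $C\subset T$ with $\mu_n(C)>1-\ep/2$ for all $n$, and take $L$ larger than all $D_{jl}+\ep$.
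Let $R,\eta$ be given by Lemma \ref{lem:unif}, and choose $\delta$ with $(\delta^2+R^2\delta)/\eta^2<\ep/2$.
Put $Z:=C\times\prod_{i'\ne i}X^{i'}$.
There are compact sets $E_j\subset Z\times X^i$ of measure greater than $p_j+\ep/2$ with mutual distances greater than $D_{jl}+\ep$.
By Lemma \ref{lem:transfer}(2) and Fubini's theorem, $E_j^*$ has measure greater than $p_j$.
By Lemmas \ref{lem:transfer}(1) and \ref{lem:unif}, the distance between $E_j^*$ and $E_l^*$ is at least $D_{jl}+\ep/2$.
\end{proof}

The next proof adapts that of \cite[Theorem 1.2]{EKM}.

\begin{prop}\label{prop:one}
Let $k=1$, and let $\mu_n\to\mu$ and $\cP_n\to\cP$ weakly.
If $X_n\in\cP_n$ and $W_{\mu_n}(X_n)$ realizes $P+\ep$ for all large $n$, then $W_\mu(\cP)$ realizes $P$.
\end{prop}

\begin{proof}
Take $C,L,R,\eta$ as in the previous proof, and take compact sets $E_j^n\subset C\times X_n$ of measure greater than $p_j+\ep/2$ with mutual distances greater than $D_{jl}+\ep$.
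Along a subsequence, $\mu_n|_C$ converges weakly on $C$ to a measure $\mu'\le\mu$.
Divide $C$ into finitely many Borel sets $C_i$ of diameter at most $\eta$ whose boundaries in $C$ are $\mu'$-null.
Let $A_{ij}^n$ be the closure of the projection of $E_j^n\cap(C_i\times X_n)$ to $X_n$, and put
\[
\Phi_n(x):=\bigl(d_{X_n}(x,A_{ij}^n)\wedge R\bigr)_{i,j},
\]
where the distance to the empty set is infinite.
Along a further subsequence, $(\Phi_n)_\#m_{X_n}$ converges weakly to some $\nu$.
Then $X:=(\supp\nu,\|\cdot\|_\infty,\nu)$ belongs to $\cP$.
Put
\[
A_{ij}:=\{z\in X\mid z_{ij}=0\},\qquad E_j:=\bigcup_iC_i\times A_{ij}.
\]
By the portmanteau theorem,
\[
\mu\otimes\nu(E_j)\ge\limsup_{n\to\infty}\sum_i\mu_n(C_i)\,m_{X_n}(A_{ij}^n)\ge p_j+\ep/2.
\]

Let $(s,z)\in C_i\times A_{ij}$ and $(s',z')\in C_{i'}\times A_{i'l}$ with $j\ne l$.
Both $z$ and $z'$ are limits of points of $\Phi_n(X_n)$.
Hence $A_{ij}^n$ and $A_{i'l}^n$ are nonempty for large $n$, and
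\[
\limsup_{n\to\infty}\bigl(d_{X_n}(A_{ij}^n,A_{i'l}^n)\wedge R\bigr)\le z_{i'l}\le\|z-z'\|_\infty.
\]
For large $n$, we can thus find $(t,x)\in E_j^n$ and $(t',x')\in E_l^n$ with $t\in C_i$, $t'\in C_{i'}$, and $\|z-z'\|_\infty\ge(d_{X_n}(x,x')\wedge R)-2\eta$.
Lemma \ref{lem:unif} gives $F(s,s',\|z-z'\|_\infty)\ge D_{jl}+\ep/2$.
So the sets $E_j$ realize $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:warp}]
We may assume that $\cP^2,\dots,\cP^k$ are concentrated and, by compactness, that $W_{\mu_n}(\cP_n^1,\dots,\cP_n^k)$ converges to a pyramid $\mathcal W$.
Lemma \ref{lem:box} shows that $\mathcal W\supset W_\mu(\cP^1,\dots,\cP^k)$.

Suppose that $\mathcal W$ realizes $P$.
By Lemma \ref{lem:pattern}(1), there are $\ep>0$ and $X_n^i\in\cP_n^i$ such that $W_{\mu_n}(X_n^1,\dots,X_n^k)$ realizes $P+k\ep$ for large $n$.
We may replace $X_n^i$ by a member of $\cP_n^i$ that dominates both $X_n^i$ and a late term of an approximation of $\cP_n^i$.
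In this way we arrange that $\cP X_n^i\to\cP^i$.

Let $i\ge2$.
By Theorem \ref{thm:facts}(2), the sequence $\{X_n^i\}_n$ and an approximation of $\cP^i$ converge to the same point of the $\conc$-completion.
So for each $\delta>0$ there is $X^i\in\cP^i$ with $\conc(X_n^i,X^i)<\delta$ for large $n$.
Applying Proposition \ref{prop:replace} $k-1$ times, we obtain $X^i\in\cP^i$, $i\ge2$, such that $W_{\mu_n}(X_n^1,X^2,\dots,X^k)$ realizes $P+\ep$ for large $n$.

This space is a warped product with the single fiber $X_n^1$ over $T\times X^2\times\dots\times X^k$.
By Proposition \ref{prop:one}, $W_\mu(\cP^1,\dots,\cP^k)$ realizes $P$.
Lemma \ref{lem:pattern}(2) now gives the opposite inclusion.
\end{proof}

\section{Discontinuity of products}\label{sec:disc}

Let $F$ be a product kernel, and fix $0<D<F(1,0)\wedge F(0,1)$.
Let $(s_1,s_2)$ maximize $s_1s_2$ on the compact set $\{F\le D\}$.
Then $s_1,s_2>0$ and
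\begin{equation}\label{eq:corner}
F(s_1,s_2)\le D<F(2s_1,s_2)\wedge F(s_1,2s_2).
\end{equation}

The group $\Gamma:=SL_3(\Z)$ maps onto $G_n:=SL_3(\Z/n\Z)$ for every $n\ge2$, and it has Kazhdan's property (T) \cite{BHV}.
Thus there are $g_3,\dots,g_m\in\Gamma$ and $0<\theta<1/4$ such that
\begin{equation}\label{eq:expand}
\max_i|Bg_i\mathbin{\triangle}B|\ge12\theta
\end{equation}
for all $n$ and all $B\subset G_n$ with $1/4\le|B|\le3/4$.
Here $|\cdot|$ is the normalized counting measure.
For distinct $i,j\in\{1,\dots,m\}$, define $g_{i,j}$ by $g_{2,i}:=g_i$ and $g_{i,2}:=g_i^{-1}$ for $i\ge3$, and $g_{i,j}:=e$ otherwise.

We define a graph on
\[
\{o_0,\dots,o_m\}\sqcup(\{1,\dots,m\}\times G_n)
\]
as follows.
The vertex $o_0$ is adjacent to all the others.
For $i\ge1$, the vertex $o_i$ is adjacent to all the others except those in $\{i\}\times G_n$.
Finally, $(i,g)$ is adjacent to $(j,gg_{i,j})$ for $i\ne j$.
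The graph metric takes the values $0,1,2$.

Choose positive probability vectors $(\alpha_i)_{i=0}^m$ and $(\beta_j)_{j=0}^m$ whose products $\alpha_i\beta_j$ are distinct.
Choose $\tau>0$ so small that the numbers $w_{ij}:=(1-\tau)^2\alpha_i\beta_j$ and the gaps between them exceed $3\tau$.
Let $X_n$ be the graph with its metric multiplied by $s_1$, with mass $(1-\tau)\alpha_i$ at $o_i$, and with the remaining mass $\tau$ spread uniformly over the other vertices.
Define $Y_n$ in the same way from $s_2$ and $(\beta_j)$.
Reduction modulo $n$ shows that $Y_n\prec Y_{n'}$ if $n$ divides $n'$.

Let $P$ be the pattern asking for sets $O_{ij}$ ($0\le i,j\le m$) and $E_i^+,E_i^-$ ($1\le i\le m$) with the following properties.
\begin{itemize}
\item $O_{ij}$ has measure greater than $w_{ij}-\tau$, and $E_i^\pm$ has measure greater than $(\frac12-\theta)(\tau/m)^2$.
\item The pairs $(E_i^\pm,O_{i0})$, $(E_i^\pm,O_{0i})$, and $(E_i^+,E_j^-)$ for $i\ne j$ have distance greater than $D$. All other pairs have positive distance.
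\end{itemize}

\begin{lem}\label{lem:divide}
There is $\ep>0$ such that the following hold for every prime $p$ and every $n\ge2$.
\begin{enumerate}
\item If $p$ divides $n$, then $X_p\times_FY_n$ realizes $P+\ep$.
\item Otherwise, $X_p\times_FY_n$ does not realize $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The order of $G_p$ is even, so we can take $B\subset G_p$ with $|B|=1/2$.
Put $O_{ij}:=\{(o_i,o_j)\}$.
Let $E_i^+$ consist of the points $((i,g),(i,h))$ with $g\bar h^{-1}\in B$, where $\bar h$ is the reduction modulo $p$.
Define $E_i^-$ likewise from the complement of $B$.
The element $g\bar h^{-1}$ is invariant under the diagonal right action of $\Gamma$.
Hence, for $i\ne j$, a point of $E_i^+$ and a point of $E_j^-$ differ in both coordinates and are nonadjacent in at least one.
By \eqref{eq:corner}, all the requirements hold with a margin independent of $p$ and $n$.

(2) Suppose that $P$ is realized.
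The points other than the $(o_i,o_j)$ have total mass less than $2\tau$.
Thus each of the disjoint sets $O_{ij}$ contains at least one, and hence exactly one, point $(o_{i'},o_{j'})$.
Its mass exceeds $w_{ij}-3\tau$, so $w_{i'j'}\ge w_{ij}$.
Summing over $i$ and $j$, we find that $(o_i,o_j)\in O_{ij}$.

If $(x,y)\in E_i^\pm$, then its distance to $(o_i,o_0)$ exceeds $D$, so \eqref{eq:corner} forces $x\in\{i\}\times G_p$.
In the same way, $y\in\{i\}\times G_n$.
We may therefore regard $E_i^\pm$ as subsets of $G_p\times G_n=G_{pn}$, with $\frac12-\theta<|E_i^\pm|<\frac12+\theta$.
For $i\ne j$, both $E_i^+g_{i,j}$ and $E_j^+$ are disjoint from $E_j^-$, so that
\[
|E_i^+g_{i,j}\mathbin{\triangle}E_j^+|<4\theta.
\]
Following the cycle $1,2,i,1$, we obtain $|E_1^+g_i\mathbin{\triangle}E_1^+|<12\theta$ for all $i\ge3$.
This contradicts \eqref{eq:expand}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
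Choose odd primes $p_n\to\infty$ such that $\cP_n:=\cP X_{p_n}$ converges weakly to a pyramid $\cP$.
Let $\cQ$ be the pyramid approximated by $\{Y_{n!}\}_{n\ge2}$.
Every $\cP_n\times_F\cQ$ realizes $P+\ep$.

Suppose that $\cP_n\times_F\cQ$ converges to $\cP\times_F\cQ$.
Proposition \ref{prop:one}, applied to the kernel $a\mapsto a$ over a point, shows that $\cP\times_F\cQ$ realizes $P$.
Hence so does $X\times_FY$ for some $X\in\cP$ and $Y\in\cQ$.
There are $X_n'\prec X_{p_n}$ and $Y_n'\prec Y_{(p_n-1)!}$ that box-converge to $X$ and $Y$, respectively.
By Lemmas \ref{lem:box} and \ref{lem:pattern}(1), $X_{p_n}\times_FY_{(p_n-1)!}$ realizes $P$ for large $n$.
This contradicts Lemma \ref{lem:divide}(2).
\end{proof}

\section{Two cone structures on one pyramid}\label{sec:two}

Theorem \ref{thm:main} will follow from a cancellation law.

\begin{thm}\label{thm:cancel}
Let $\mu(\partial I_\kappa)<1$, and let $\cP$ and $\cQ$ be pyramids whose members have diameter at most $\pi$.
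If $K_{\kappa,\mu}(\cP)=K_{\kappa,\mu}(\cQ)$, then $\cP=\cQ$.
\end{thm}

We assume its hypotheses from now until the end of its proof in Section \ref{sec:main}.
Put $I^\circ:=I_\kappa\setminus\partial I_\kappa$ and $\mu^\circ:=\mu|_{I^\circ}\ne0$.
We write $u:=\ck=1-\kappa q$ and $v:=\sk$.
Then $q$ is strictly increasing on $I_\kappa$, $I^\circ=\{v>0\}$, and $v(r)^2=[r,r]$.

Let $(X,m_X)$ be the inverse limit of an approximation $\{X_n\}$ of $\cP$ (cf.\ the representation of pyramids in \cite{GSV}).
It is a Polish probability space.
The metrics of $X_n$ pull back to continuous pseudo-metrics $d_{X,n}$ on $X$, which increase to a Borel metric $d_X\le\pi$.
On $Z:=(I_\kappa\times X,\mu\otimes m_X)$, formula \eqref{eq:cone} gives the corresponding pseudo-metrics $d_n\uparrow d$.
In the same way, $\cQ$ gives $Y_n$, $Y$, $Z':=I_\kappa\times Y$, and $d_n'\uparrow d'$.

Points are written as $z=(r,x)\in Z$ and $z'=(r',y)\in Z'$, and a second pair of points carries the subscript $1$.
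We abbreviate $q=q(r)$, $q'=q(r')$, $q_1=q(r_1)$, and so on.
From here on, a prime never denotes a derivative.

\subsection{Limit couplings}
The couplings of two Polish probability spaces form a compact metrizable space under weak convergence.
For Borel maps $f,f'$ into Euclidean spaces, the law of $(f(z),f'(z'))$ depends continuously on the coupling $\gamma$, and so does $\int f(z)f'(z')\,d\gamma$ for $L^2$ functions.
Both facts follow by approximation with continuous functions, because the marginals are fixed.

We call a coupling $\gamma$ of $Z$ and $Z'$ \emph{$(n,\ep)$-short} if there are $n'$ and a compact set $\Sigma$ with $\gamma(\Sigma)>1-\ep$ such that $d_n'\le d_{n'}+\ep$ for all pairs of points of $\Sigma$.
Such couplings exist.
Indeed, $K_{\kappa,\mu}(X_{n'})$ converges weakly to $K_{\kappa,\mu}(\cQ)$ by Theorem \ref{thm:warp}.
So $K_{\kappa,\mu}(Y_n)\prec_\ep K_{\kappa,\mu}(X_{n'})$ for large $n'$, and the coupling lifts to $Z\times Z'$.

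Let $\cA(Z,Z')$ be the intersection, over all $n$ and $\ep$, of the closures of the sets of $(n,\ep)$-short couplings.
It is nonempty and compact.
We define $\cA$ for the other ordered pairs of $Z$ and $Z'$ in the same way.

Let $G$ be the compact self-adjoint operator on $L^2(Z)$ with kernel $e^{-d}$.
Let $\cF$ be the complete $\sigma$-algebra generated by its eigenfunctions with nonzero eigenvalues.
By the Hilbert--Schmidt expansion, $d$ agrees almost everywhere with an $\cF\otimes\cF$-measurable function.
Define $G'$ and $\cF'$ on $Z'$ likewise.

\begin{lem}\label{lem:inverse}
Let $\alpha\in\cA(Z,Z')$.
\begin{enumerate}
\item We have $d=d'$ almost everywhere for $\alpha\otimes\alpha$.
\item There is $\beta\in\cA(Z',Z)$ which, regarded as a measure on $Z\times Z'$, agrees with $\alpha$ on $\cF\otimes\cF'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The event $\{d_n'>d+\ep\}$ has $\gamma\otimes\gamma$-measure at most $2\ep$ if $\gamma$ is $(n,\ep)$-short, and this bound passes to the closure.
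Hence $d'\le d$ almost everywhere for $\alpha\otimes\alpha$.
The same argument for an element of $\cA(Z',Z)$ shows that $e^{-d}$ and $e^{-d'}$ have equal integrals.
This proves (1).

(2) Let $T_\alpha\colon L^2(Z')\to L^2(Z)$ be the conditional expectation given by $\alpha$.
By (1), we have $G'f'(z')=GT_\alpha f'(z)$ $\alpha$-almost everywhere for each $f'\in L^2(Z')$.
If $G'f'=\lambda f'$ with $\lambda\ne0$, then $f'(z')$ is almost everywhere a function of $z$.
Thus $f'(z')=T_\alpha f'(z)$ and $GT_\alpha f'=\lambda T_\alpha f'$.
The same reasoning applies to the eigenfunctions of $G$.
Hence $T_\alpha$ maps the eigenspace $E_\lambda'$ of $G'$ isometrically onto the eigenspace $E_\lambda$ of $G$.

The sets $\cA$ are stable under the conditionally independent gluing of couplings, which corresponds to the product of these operators.
To see this, note that gluing is separately continuous.
Approximate the second coupling by an $(n,\ep)$-short one, with index $n'$, and then approximate the first by an $(n',\ep)$-short one.
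Their gluing is $(n,2\ep)$-short.

Take any $\gamma\in\cA(Z',Z)$.
The operator $U:=T_\alpha T_\gamma$ defines an element of the compact group $\prod_{\lambda\ne0}O(E_\lambda)$.
So $U^{n_i}$ tends to the identity in this group for some integers $n_i\ge1$.
Let $\beta\in\cA(Z',Z)$ be a limit point of the couplings with operators $T_\gamma U^{n_i-1}$.
Then $T_\alpha T_\beta$ is the identity on each $E_\lambda$.
Thus, for $f\in E_\lambda$, the equality $f(z)=T_\beta f(z')$ holds almost everywhere for both $\alpha$ and $\beta$.
This proves (2).
\end{proof}

\subsection{Coordinates adapted to both vertices}
We fix $\alpha$ and $\beta$ as in Lemma \ref{lem:inverse}.
The model for the next proposition is a round sphere with two choices of vertex.
There $\ell$ is the component of a direction towards the other vertex, and $N$ is the size of the orthogonal component.

\begin{prop}\label{prop:marks}
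There exist a set $J\in\{\R,\R\setminus\{0\}\}$, a symmetric continuous function $g\colon J^2\to\R$, and bounded Borel maps
\[
a=(\ell,N)\colon X\to J\times[0,\infty),\qquad a'=(\ell',N')\colon Y\to J\times[0,\infty)
\]
with the following properties, where $\nu:=a_\#(m_X|_{\{N>0\}})$ and $\nu':=a'_\#(m_Y|_{\{N'>0\}})$.
\begin{enumerate}
\item We have $vN=v'N'$ almost everywhere for $\alpha$ and for $\beta$. The restrictions of $\alpha$ and $\beta$ to $\{vN>0\}$ have the same image $\rho$ under $(r,a,r',a')$. Each of $(r,a)$ and $(r',a')$ is $\rho$-almost everywhere a Borel function of the other.
\item Any two points of a set of full $\rho$-measure satisfy
\begin{equation}\label{eq:g}
[r,r_1]-vv_1g(\ell,\ell_1)=[r',r_1']-v'v_1'g(\ell',\ell_1').
\end{equation}
\item If bounded Borel functions satisfy $f(a)=f'(a')$ $\rho$-almost everywhere, then $f\nu=f'\nu'$. In particular, $\nu=\nu'$.
\item Up to null sets, $\{N=0\}$ and $\{N'=0\}$ consist of at most two atoms. There is a bijection between these atoms that preserves masses and takes $\ell$ to $\ell'$. For each such atom $x$, we have $\cos d_X(x,\cdot)=g(\ell(x),\ell(\cdot))$ almost everywhere, and likewise in $Y$.
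\end{enumerate}
\end{prop}

Note that the two marginals of $\rho$ are $\mu^\circ\otimes\nu$ and $\mu^\circ\otimes\nu'$.

\begin{proof}
Suppose that $r'=r$ almost everywhere for both $\alpha$ and $\beta$, or that $\kappa>0$ and $r'=\pi/\sqrt\kappa-r$ almost everywhere for both.
Then $a=a'=(0,1)$ and $g=0$ satisfy all the assertions.
We call this the \emph{trivial case}.
It covers Dirac measures, so we assume that $\mu$ is not a Dirac measure.

\smallskip\noindent
\emph{Step 1: a law of cosines.}
The support of $\mu$ contains two distinct points, one of which lies in $I^\circ$.
The vectors $(u,v)$ at these two points are linearly independent.
Hence there is a bounded Borel function $h$ with bounded support such that
\[
\int hu\,d\mu=1,\qquad\int hv\,d\mu=0.
\]
Put $q_*:=\int hq\,d\mu$.
Since $[r,r_1]=qu_1+q_1$, formula \eqref{eq:cone} gives
\begin{equation}\label{eq:radius}
q+q_*=\int q(d(z,z_1))\,h(r_1)\,d\alpha(z_1,z_1').
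\end{equation}
The corresponding formula on $Z'$ and Lemma \ref{lem:inverse}(1) give, $\alpha$-almost everywhere,
\begin{equation}\label{eq:radius2}
q'+q_*=\int q(d(z,z_1))\,h(r_1')\,d\alpha(z_1,z_1').
\end{equation}
For almost all pairs we have $r_1\le r+d=r+d'\le r+r'+r_1'$.
Thus $r_1$ is essentially bounded where $h(r_1')\ne0$.
We can therefore define constants and a bounded function by
\begin{gather*}
b:=\int(q-q')h(r')\,d\alpha,\qquad c:=\int u\,h(r')\,d\alpha=1-\kappa b,\\
\ell(x):=\int v_1h(r_1')\cos d_X(x,x_1)\,d\alpha(z_1,z_1').
\end{gather*}
Then \eqref{eq:radius2} reads $q'=b+cq-v\ell$.
Integrating this against $h(r)$ gives $\int(q'-q)h(r)\,d\alpha=b$.
So exchanging $Z$ and $Z'$ leads to the same constants.
We obtain a bounded function $\ell'$ on $Y$ such that
\begin{equation}\label{eq:cos}
q'=b+cq-v\ell,\qquad q=b+cq'-v'\ell'
\end{equation}
$\alpha$-almost everywhere.
The integrals in \eqref{eq:radius} and \eqref{eq:radius2} are $\cF$-measurable in $z$, and hence so are $r$ and $v\ell$.
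Likewise, $r'$ and $v'\ell'$ are $\cF'$-measurable.
Every relation between these four functions that holds for $\alpha$ thus holds for $\beta$.

\smallskip\noindent
\emph{Step 2: degenerate constants.}
Put $S:=b(1+c)$.
Suppose that an event of positive $\alpha$-measure has both of the forms $\{r\in I^\circ,\ x\in A\}$ and $\{r'\in I^\circ,\ y\in B\}$, up to null sets.
Conditioned on it, both $r$ and $r'$ have the normalization of $\mu^\circ$ as their law.

If $b=0$, then $q-q'=v\ell=-v'\ell'$.
The events $\{r>r'\}$ and $\{r<r'\}$ have both forms, so they must be null.
This is the trivial case.

If $b\ne0$ and $S=0$, then $\kappa b=2$ and $v\ell=v'\ell'=(u+u')/\kappa$.
Suppose in addition that $\ell$ or $\ell'$ vanishes on a set of positive measure.
Then $\{u+u'=0,\ v>0\}$ has positive measure, and so $\kappa>0$.
This event has both forms, whence $\int u\,d\mu^\circ=0$.
The events $\{u+u'>0\}$ and $\{u+u'<0\}$ also have both forms, so they are null.
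Thus $r'=\pi/\sqrt\kappa-r$, which is again the trivial case.

From now on we assume that $b\ne0$, and that $\ell$ and $\ell'$ never vanish if $S=0$.

\smallskip\noindent
\emph{Step 3: proof of {\rm(1)} and {\rm(2)}.}
Put $t:=(q'-q)/b$.
For points satisfying \eqref{eq:cos}, we have $v\ell=b(u-t)$, and substitution gives
\begin{equation}\label{eq:alg}
\begin{gathered}
v'\ell'=v\ell+St,\\
[r',r_1']-[r,r_1]=tv_1\ell_1+t_1v\ell+Stt_1.
\end{gathered}
\end{equation}
Taking the two points equal yields $(v')^2-v^2=2tv\ell+St^2$, and hence
\begin{equation}\label{eq:H}
H:=v^2(S-\ell^2)=(v')^2(S-(\ell')^2).
\end{equation}
We put $J:=\R$ if $S\ne0$ and $J:=\R\setminus\{0\}$ if $S=0$, and
\[
g(\ell,\ell_1):=\begin{cases}\ell\ell_1/S&\text{if }S\ne0,\\ (\ell/\ell_1+\ell_1/\ell)/2&\text{if }S=0.\end{cases}
\]
If $S\neq0$, then \eqref{eq:alg} gives \eqref{eq:g} for all points satisfying \eqref{eq:cos}.
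If $S=0$, put $p:=v\ell=v'\ell'$.
For $v,v_1>0$ we have $2vv_1g(\ell,\ell_1)=pv_1^2/p_1+p_1v^2/p$.
Together with $(v')^2-v^2=2tp$, this gives \eqref{eq:g} again.

Define $N(x):=|S-\ell(x)^2|^{1/2}$ if $\ell(x)^2\ne S$.
The remaining case occurs only for $S>0$, and there we put
\[
N(x):=\int\bigl|\cos d_X(x,x_1)-g(\ell(x),\ell(x_1))\bigr|\,\frac{v_1}{1+v_1+v_1'}\,d\alpha(z_1,z_1').
\]
Define $N'$ symmetrically.
Then $vN=|H|^{1/2}$ where $H\ne0$, while for $S>0$ and $H=0$ we have
\[
vN=\int\frac{\bigl|[r,r_1]-(v\ell)(v_1\ell_1)/S-q(d)\bigr|}{1+v_1+v_1'}\,d\alpha(z_1,z_1').
\]
By \eqref{eq:g}, \eqref{eq:H}, and $d=d'$, we get $vN=v'N'$ $\alpha$-almost everywhere.
These formulas also show that $vN$ is $\cF$-measurable and that $v'N'$ is $\cF'$-measurable.
So $(r,v\ell,vN,r',v'\ell',v'N')$ has the same law under $\alpha$ and $\beta$.

The equations \eqref{eq:cos} and $vN=v'N'$ are symmetric, and they determine $(r',a')$ from $(r,a)$ when $r,r'\in I^\circ$.
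They thus define a continuous involution $\sigma\colon(r,a)\mapsto(r',a')$ of an open subset of $I^\circ\times\R\times(0,\infty)$.
The measure $\rho$ is concentrated on its graph.
This proves (1) and (2).

\smallskip\noindent
\emph{Step 4: proof of {\rm(3)} when $\supp\mu$ is bounded.}
Let $f,f'$ be as in (3).
Whatever the support of $\mu$, the involution $\sigma$ exchanges $\mu^\circ\otimes f\nu$ and $\mu^\circ\otimes f'\nu'$.
So the signed measure $\zeta:=f\nu-f'\nu'$ satisfies
\begin{equation}\label{eq:anti}
\sigma_\#(\mu^\circ\otimes\zeta)=-\mu^\circ\otimes\zeta.
\end{equation}
We must show that $\zeta=0$.
If $\supp\mu$ is bounded, then \eqref{eq:anti} gives
\[
\iint(vN)^j(b+cq-v\ell)^k\,d\mu^\circ d\zeta=-\int v^jq^k\,d\mu^\circ\int N^j\,d\zeta
\]
for all integers $j,k\ge0$.
The case $k=0$ shows that $\int N^jd\zeta=0$, so the left side always vanishes.
Its integrand is $N^j$ times a polynomial in $\ell$ with leading coefficient $(-1)^kv^{j+k}$.
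By induction on $k$, we obtain $\int N^j\ell^k\,d\zeta=0$.
Since $\zeta$ has bounded support, $\zeta=0$.

\smallskip\noindent
\emph{Step 5: proof of {\rm(3)} when $\supp\mu$ is unbounded.}
Now $\kappa\le0$, and the moments above need not exist.

\begin{clm}\label{clm:real}
We have $b>0$, and $H>0$ $\rho$-almost everywhere.
\end{clm}

\begin{proof}
Define $R(r,x)\ge0$ by $q(R)=b+cq-v\ell$ wherever the right side is nonnegative.
Then $R(z)=r'$ $\alpha$-almost everywhere.
Under a short coupling close to $\alpha$, the difference $R(z)-r'$ is small with high probability.
Also $|r'-r_1'|\le d_n'$.
Thus, for every $\delta>0$, we have $|R(z)-R(z_1)|\le d(z,z_1)+\delta$ on a compact subset of $Z$ of measure greater than $1-\delta$.
By the Borel--Cantelli lemma, $R$ is $1$-Lipschitz on a set of full measure.
By Fubini's theorem, for almost every $x$, the function $R(\cdot,x)$ is defined and $1$-Lipschitz on an unbounded set.

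Fix such an $x$.
The function $b+cq-v\ell$ is a polynomial in $r$ or a Laurent polynomial in $e^{\sqrt{-\kappa}\,r}$, and it is nonzero at $r=0$.
It has finitely many zeros, so it is positive for all large $r$.
There we compute
\[
\bigl(v(R)\,\partial_rR\bigr)^2=(cv-u\ell)^2=v(R)^2+\ell^2-S.
\]
If $\ell^2>S$, then $|\partial_rR|>1$ for all large $r$, which is impossible.
Hence $\ell^2\le S$ almost everywhere.

If $b<0$, then $S\ge0$ forces $c\le-1$ and $\kappa<0$.
But then
\[
u'=cu+\kappa v\ell\le-|c|u+\sqrt{(u^2-1)(c^2-1)}<0,
\]
which is absurd.
So $b=q(L)$ for some $L>0$, and consequently $c=u(L)$ and $S=v(L)^2$.
Write $\ell=v(L)\cos\vartheta$ with $\vartheta\in[0,\pi]$.
By \eqref{eq:cos}, $r'$ is the third side of the triangle with sides $r,L$ and included angle $\vartheta$ in the plane of curvature $\kappa$.

Suppose that $\rho(H=0)>0$, and condition on this event.
Then $\ell,\ell'\in\{\pm\sqrt S\}$, and the pairs $(r,\ell)$ and $(r',\ell')$ determine each other.
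Given these pairs, the conditional law of $N$ depends only on $\ell$, and that of $N'$ depends only on $\ell'$.
Since $N'=(v/v')N$, comparing the least medians shows that $v/v'$ takes at most four values.
On the other hand, $r'=r\mp L$ for $r>L$ and $\ell=\pm\sqrt S$, and $v(r)/v(r\mp L)$ is strictly monotone in $r$.
This contradicts the unboundedness of $\supp\mu$.
\end{proof}

By the claim, we may regard $\zeta$ as a measure in $\ell\in(-\sqrt S,\sqrt S)$, with $N=(S-\ell^2)^{1/2}$.
Since $\sigma$ preserves $vN$, equation \eqref{eq:anti} gives
\[
\int v^{\mathrm i\tau}\,d\mu^\circ\int N^{\mathrm i\tau}\,d\zeta=0\qquad(\tau\in\R).
\]
The first factor is nonzero for $\tau$ near $0$.
The function $w\mapsto\int N^w\,d\zeta$ is holomorphic for $\operatorname{Re}w>0$, is continuous up to the boundary, and vanishes on a boundary interval.
So it vanishes identically.
Taking $w=0,2,4,\dots$, we see that all even moments of $\zeta$ in $\ell$ vanish.
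Thus $\zeta$ is odd, and its total variation $|\zeta|$ is even.

By \eqref{eq:anti}, $\sigma$ preserves $\mu^\circ\otimes|\zeta|$.
The function $r'-r$ is bounded by $L$ in absolute value and changes sign under $\sigma$.
Regarding $r'$ as a function of $(r,\ell)$, we get
\[
0=2\iint(r'-r)\,d\mu^\circ d|\zeta|=\iint\bigl(r'(r,\ell)+r'(r,-\ell)-2r\bigr)\,d\mu^\circ d|\zeta|.
\]
The numbers $r'(r,\pm\ell)$ are the distances from a point to the two ends of a segment of length $2r$.
This point is not on the segment, because $0<\vartheta<\pi$.
The last integrand is therefore positive, and $\zeta=0$.

\smallskip\noindent
\emph{Step 6: proof of {\rm(4)}.}
We may assume that $S>0$.
If $N(x)=0$, then $\ell(x)=\pm\sqrt S$ and $\cos d_X(x,\cdot)=g(\ell(x),\ell(\cdot))$ almost everywhere.
So each point of $\{N=0,\ \ell=\sqrt S\}$ has distance zero from almost every point of this set.
The set is thus null or a single point.
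The same holds for $-\sqrt S$, and in $Y$.

Since $\nu=\nu'$, we have $\ell_\#m_X-\ell'_\#m_Y=\xi(\delta_{\sqrt S}-\delta_{-\sqrt S})$ for some $\xi\in\R$.
By \eqref{eq:cos}, the map $(r,\ell)\mapsto b+cq-v\ell$ sends both $\mu\otimes\ell_\#m_X$ and $\mu\otimes\ell'_\#m_Y$ to $q_\#\mu$.
If $\xi\ne0$, then $b+cq-v\sqrt S$ and $b+cq+v\sqrt S$ have the same law under $\mu$.
This is impossible, as $v\ge0$ and $\mu(v>0)>0$.
Hence $\xi=0$, and the masses of the atoms agree.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We now move separated sets back and forth between $Y$ and $X$.
The quantity that is controlled in this process is
\[
C_{X,n}(x,x_1):=\frac{\cos d_{X,n}(x,x_1)-g(\ell(x),\ell(x_1))}{N(x)N(x_1)},
\]
defined for $x,x_1\in\{N>0\}$, together with its analogue $C_{Y,n}$.

Fix a finite index set and numbers $\theta_{ij}\in(-\infty,\infty]$.
For $\ep>0$, consider all families of Borel sets $A_i\subset\{N>0\}$ such that, for some $n$,
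\[
C_{X,n}\le\theta_{ij}+\ep\quad\text{on }A_i\times A_j\text{ for all }i,j.
\]
Let $\cR_X(\ep)$ be the set of the corresponding tuples $f=(f_i)$ of densities, defined by $f_i\nu=a_\#(m_X|_{A_i})$.
Note that $0\le f_i\le1$.
Let $\cR_X$ be the intersection over $\ep>0$ of the closures of $\cR_X(\ep)$ in the weak$^*$ topology of $L^\infty(\nu)$.
We define $\cR_Y(\ep)$ and $\cR_Y$ in the same way, recalling that $\nu'=\nu$.

\begin{lem}\label{lem:step}
For each $f'\in\cR_Y$, there is $f\in\cR_X$ such that $f_i(a)\ge f_i'(a')$ $\rho$-almost everywhere for all $i$.
The same holds with $X$ and $Y$ exchanged.
\end{lem}

\begin{proof}
The required inequalities define a weak$^*$ closed set of pairs $(f,f')$.
By compactness, it suffices to take $f'\in\cR_Y(\ep)$, given by sets $B_i$ and an index $n$, and to find $f$ in the closure of $\cR_X(2\ep)$.

Let $\gamma_s\to\alpha$ be $(n,1/s)$-short couplings, with sets $\Sigma_s$ and indices $n_s$.
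Given $\delta>0$, take a compact set $\Lambda$, whose complement has $\rho$-measure less than $\delta$, on which \eqref{eq:g} and $vN=v'N'>0$ hold.
If two points of $Z\times Z'$ have their values $(r,a,r',a')$ in $\Lambda$, then \eqref{eq:cone} and \eqref{eq:g} give
\[
q(d_n')-q(d_{n_s})=vN\,v_1N_1\,(C_{X,n_s}-C_{Y,n}).
\]
This is an identity between continuous functions of the two points of $\Lambda$ and of the two cosines, which range over $[-1,1]$.
By compactness, $\Lambda$ has an open neighborhood $U\subset\{vN>0,\ v'N'>0\}$ such that, for large $s$,
\[
C_{X,n_s}\le C_{Y,n}+\ep
\]
for all pairs of points of $\Sigma_s':=\Sigma_s\cap\{(r,a,r',a')\in U\}$.
The number $\gamma_s(vN>0)$ equals the total mass of $\rho$, and $\liminf_s\gamma_s(\Sigma_s')\ge\rho(U)$.
Hence $\gamma_s(\{vN>0\}\setminus\Sigma_s')<\delta$ for large $s$.

Let $A_i^s$ be the projection to $X$ of a $\sigma$-compact subset of full $\gamma_s$-measure in $\Sigma_s'\cap\{y\in B_i\}$.
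For large $s$, these sets define an element $f^s\in\cR_X(2\ep)$.
For every Borel set $V\subset I^\circ\times J\times(0,\infty)$,
\begin{align*}
\int\mathbf 1_V(r,a)f_i^s(a)\,d\rho&=\gamma_s\bigl((r,a)\in V,\ x\in A_i^s\bigr)\\
&\ge\gamma_s\bigl((r,a)\in V,\ y\in B_i\bigr)-\delta.
\end{align*}
As $s\to\infty$, the last probability tends to
\[
\alpha\bigl((r,a)\in V,\ y\in B_i\bigr)=\int\mathbf 1_V(r,a)f_i'(a')\,d\rho.
\]
This equality holds because $(r,a)$ is a function of $(r',a')$ and $r'$ is independent of $y$.
Take weak$^*$ limit points of $f^s$, first as $s\to\infty$ and then as $\delta\to0$.
We obtain $f$ with $\int\mathbf 1_V(r,a)(f_i(a)-f_i'(a'))\,d\rho\ge0$ for all $V$.
Since $a'$ is a function of $(r,a)$, the first assertion follows.
The second is proved in the same way with $\beta$ in place of $\alpha$.
\end{proof}

\begin{lem}\label{lem:return}
For each $f'\in\cR_Y$, there is $f\in\cR_X$ with $f_i\ge f_i'$ $\nu$-almost everywhere for all $i$.
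\end{lem}

\begin{proof}
Put $h^0:=f'$.
Lemma \ref{lem:step} yields $f^s\in\cR_X$ and $h^s\in\cR_Y$ such that
\[
h^0(a')\le f^0(a)\le h^1(a')\le f^1(a)\le\cdots
\]
componentwise and $\rho$-almost everywhere.
Both sequences increase $\nu$-almost everywhere, to limits $f\in\cR_X$ and $h\ge f'$.
These limits satisfy $f(a)=h(a')$ $\rho$-almost everywhere.
Proposition \ref{prop:marks}(3) gives $f=h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
Suppose that $\cQ$ realizes a pattern $P$.
Then so does some $Y_n$.
Hence there are $\ep>0$ and Borel sets $E_j\subset Y$ such that
\[
m_Y(E_j)>p_j+3\ep,\qquad\cos d_{Y,n}\le\cos D_{jl}-3\ep\ \text{ on }E_j\times E_l\quad(j\ne l),
\]
where necessarily $D_{jl}<\pi$.
Put
\[
\Theta_{jl}^\tau(a,a_1):=\frac{\cos D_{jl}-\tau-g(\ell,\ell_1)}{NN_1}.
\]
Take a compact subset of $J\times(0,\infty)$ whose complement has $\nu$-measure less than $\ep$.
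Divide it into finitely many Borel sets $U_h$, so small that
\[
\theta_{(j,h),(l,h')}:=\sup_{U_h\times U_{h'}}\Theta_{jl}^{3\ep}<\inf_{U_h\times U_{h'}}\Theta_{jl}^{\ep}\qquad(j\ne l).
\]
We also require that $g(\ell(x),\cdot)$ oscillates by less than $\ep$ on each $U_h$ for the atoms $x$ in $\{N=0\}$.
For $j=l$ we put $\theta_{(j,h),(l,h')}:=\infty$.

Let $B_{jh}:=E_j\cap\{a'\in U_h\}$, keeping only the indices with $m_Y(B_{jh})>0$.
These sets define an element of $\cR_Y$.
Apply Lemma \ref{lem:return}, approximate the resulting tuple by an element of $\cR_X(\ep')$ with $\ep'$ small, and intersect the corresponding sets with $\{a\in U_h\}$.
This gives an index $n'$ and Borel sets $A_{jh}\subset\{a\in U_h\}$ such that
\[
\sum_hm_X(A_{jh})>\sum_hm_Y(B_{jh})-\ep
\]
and, on $A_{jh}\times A_{lh'}$ for $j\ne l$,
\begin{equation}\label{eq:final}
\cos d_{X,n'}\le\cos D_{jl}-\ep.
\end{equation}

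Let $A_j$ be the union of the sets $A_{jh}$ and of those atoms in $\{N=0\}$ whose partners in $Y$ lie in $E_j$.
Then $m_X(A_j)>p_j+\ep$.
Let $x\in A_j$ be such an atom, with partner $y$, and let $l\ne j$.
For almost every $y_1\in E_l$,
\[
g(\ell(x),\ell'(y_1))=\cos d_Y(y,y_1)\le\cos D_{jl}-3\ep.
\]
By Proposition \ref{prop:marks}(4) and the choice of the sets $U_h$, we get $\cos d_X(x,\cdot)\le\cos D_{jl}-2\ep$ almost everywhere on $A_l$.
Recall that $d_{X,n'}\uparrow d_X$.
After increasing $n'$ and removing from $\{N>0\}$ a set of measure less than $\ep$, we therefore have \eqref{eq:final} on all of $A_j\times A_l$ for $j\ne l$.
So $X_{n'}$ realizes $P$.

Lemma \ref{lem:pattern}(2) gives $\cQ\subset\cP$, and the opposite inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Cones are unchanged by the truncation at $\pi$, so (1) implies (2) by Theorem \ref{thm:warp}, or by \cite[Theorem 1.2]{EKM}.

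Suppose that $K_{\kappa,\mu_n}(\cP_n)$ converges weakly to a pyramid $\mathcal W$.
Let $\cQ$ be any subsequential limit of $\cP_n\wedge\pi$.
Its members have diameter at most $\pi$, and $K_{\kappa,\mu}(\cQ)=\mathcal W$ by the implication just proved.
By Theorem \ref{thm:cancel}, there is only one such $\cQ$.
Since $\Pi$ is compact, $\cP_n\wedge\pi$ converges to it.
If $\mathcal W=K_{\kappa,\mu}(\cP)$, then Theorem \ref{thm:cancel} also gives $\cQ=\cP\wedge\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We have $K_{\kappa,\mu}(\cP X)=\cP K_{\kappa,\mu}(X)$ and $(\cP X)\wedge\pi=\cP(X\wedge\pi)$.
The first assertion thus follows from Theorems \ref{thm:main} and \ref{thm:facts}(2).

For the second, let $X$ be a point.
A sequence is a L\'evy family exactly when, for each small $r>0$, the $r$-neighborhoods of all sets of measure at least $1/2$ have measure tending uniformly to $1$ \cite[Chapter 2]{MMG}.
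This condition is the same for $X_n$ and for $X_n\wedge\pi$.
\end{proof}

\end{document}
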